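\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\pd}{\partial}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\aff}{\mathsf{V}^{\kk}(\sltwo)}
\newcommand{\vir}{\mathsf{Vir}^{\kk}}
\newcommand{\Mod}[1]{\mathcal{#1}}
\newcommand{\qH}{\mathrm{qH}_-}
\newcommand{\iH}{\mathrm{iH}_{[\lambda]}}
\newcommand{\Pil}{\Pi_{[\lambda]}}
\newcommand{\Cl}{C_{[\lambda]}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
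\newcommand{\der}[1]{\frac{\partial}{\partial #1}}

\begin{document}

\title[Reduction of standard modules]{Reduction of standard
$\mathsf{V}^{\mathsf{k}}(\mathfrak{sl}_2)$-modules via the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverse quantum hamiltonian reduction turns a Virasoro module into a family of
modules for the affine vertex-operator algebra of $\sltwo$, labelled by a weight
coset and a spectral flow index. Reduction is known to return the original module
when this index is zero and to give $0$ otherwise. We give an elementary proof.
Once the bosonisation built into the half-lattice vertex algebra is undone, the
BRST differential becomes a derivation of a polynomial superalgebra and its
cohomology can be read off.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The universal affine vertex-operator algebra $\aff$, $\kk\ne-2$, is related in two
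ways to the universal Virasoro vertex-operator algebra $\vir$ of central charge
$13-6(\kk+2)-6(\kk+2)^{-1}$. Quantum hamiltonian reduction \cite{BO,FF} produces
Virasoro modules from affine ones by taking BRST cohomology. Inverse reduction
\cite{Sem,Ada} goes the other way, by tensoring with a module for the half-lattice
vertex algebra $\Pi$. It constructs the standard modules, which are spectral flows
of fully relaxed highest-weight modules. Reducing the standard modules therefore
amounts to composing the two constructions.

\subsection{Results}

This composition was computed by Adamovi\'c, Creutzig, Genra and Yang
\cite[\S8]{ACGY} and again by Fasquel, Fursman and Ridout \cite{FFR}. The first
proof depends on exhibiting particular coboundaries. (For this description, and for
our comparison with that proof, we rely on the account in \cite[\S1.2]{FFR}.) The
second is designed with higher ranks in mind. It evaluates the differential on an
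ordered basis, factorises the complex, passes to the unbounded spectral sequence of
Li's filtration and proves that this converges. Positive and negative spectral
flows are then handled by two further calculations.

Our purpose is to give a simpler proof of the main theorem of \cite{FFR}. Write
$\qH^p$ for the minus reduction functor in ghost degree $p$ and $\iH^\ell$ for the
inverse-reduction functor with weight coset $[\lambda]$ and spectral flow index
$\ell$ (Definitions~\ref{def:qH} and~\ref{def:iH}).

\begin{theorem}[see Theorems~\ref{thm:zero} and~\ref{thm:flow}]\label{thm:main}
Let $\kk\ne-2$, $[\lambda]\in\CC/\ZZ$ and $\ell,p\in\ZZ$. For every $\vir$-module
$\Mod{M}$, there is an isomorphism of $\vir$-modules, natural in $\Mod{M}$,
\begin{equation}
  \bigl(\qH^p\circ\iH^\ell\bigr)(\Mod{M})\cong\delta_{p,0}\,\delta_{\ell,0}\,\Mod{M}.
\end{equation}
\end{theorem}

The proof is a change of variables. The differential involves $\Pi$ only through
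the field $e^c$. The basis used in \cite{FFR} supplements the modes of $e^c$ with
those of a Heisenberg field, and the filtration there serves to discard the terms
created by reordering modes. We use instead the field canonically conjugate to
$e^c$. All creation operators then supercommute, and for $\ell=0$ the differential
is exactly
\begin{equation}\label{eq:D0}
  \D_0=(1+x_0)\der{\xi_0}+\sum_{n\ge1}\Bigl(x_n\der{\xi_n}+\eta_n\der{y_n}\Bigr).
\end{equation}
It acts on polynomials in even variables $x_n,y_n$ and odd variables
$\xi_n,\eta_n$, with $x_0$ inverted. The sum is a de~Rham differential, so the
Poincar\'e lemma leaves only $\CC[x_0^{\pm1}]/(1+x_0)\cong\CC$. The same
calculation, applied to the vacuum module, identifies the Virasoro action. For
$\ell\ne0$, of either sign, the invertible operator $x_0$ is null-homotopic and so
the cohomology vanishes. There is no filtration or spectral sequence, no coboundary
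has to be guessed and nothing is assumed about $\Mod{M}$.

The tools are classical. The conjugate field comes from the bosonisation of
Friedan, Martinec and Shenker \cite{FMS}, and Lemma~\ref{lem:coords} is a version
for modules of the familiar fact that $\Pi$ is a localisation of the bosonic ghost
system. The cancellation of bosonic against fermionic ghosts is the quartet
mechanism of \cite{KO}, which underlies the reduction of Wakimoto modules in
\cite{BO,FF}. A homotopy of the same kind confines the cohomology of the chiral
de~Rham complex to conformal weight zero \cite{MSV}. Finally, the two-term complex
that survives, and an acyclic factor on which a mode of $e^c$ is invertible, both
occur in \cite[App.~B and \S4.3]{FFR}. Our contribution is to observe that, in the
right variables, these ingredients prove the whole theorem.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{thm:main} is proved
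for $\ell=0$ in Section~\ref{sec:zero} and for $\ell\ne0$ in
Section~\ref{sec:flow}. Section~\ref{sec:app} records its consequences at
admissible levels, including a family of projective modules not treated in
\cite{FFR}.

\subsection{Notation}

Modules for vertex algebras are not assumed to be graded. Brackets of operators are
supercommutators. We write $A_{(0)}$ for the residue of a field $A(z)$, so that on
any module
\begin{equation}\label{eq:residue}
  [A_{(0)},B(z)]=(A_{(0)}B)(z).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum hamiltonian reduction}

Let $J(z)=\sum_nJ_nz^{-n-1}$, for $J=e,h,f$, be the usual generating fields of
$\aff$ and let $T^{\sltwo}$ be the Sugawara vector. The spectral flow
$\gamma^\ell(\Mod{N})$ of a module $\Mod{N}$ is the same vector space, with $e_n$,
$h_n$ and $f_n$ acting as $e_{n+\ell}$, $h_n+\kk\ell\delta_{n,0}$ and $f_{n-\ell}$.

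The fermionic ghost system $\Lambda$ is generated by odd fields
$\varphi(z)=\sum_n\varphi_nz^{-n}$ and $\varphi^*(z)=\sum_n\varphi^*_nz^{-n-1}$, of
ghost degrees $-1$ and $1$. The only non-zero brackets are
$[\varphi_n,\varphi^*_{-n}]=1$, and the vacuum $\ket{0}_\Lambda$ is annihilated by
$\varphi_{n+1}$ and $\varphi^*_n$ for $n\ge0$. In $\aff\otimes\Lambda$, set
\begin{equation}
  Q=(e+1)\varphi^*\quad\text{and}\quad
  \widetilde{T}=T^{\sltwo}+\tfrac12\pd h+\no{\pd\varphi\,\varphi^*}.
\end{equation}
Then $Q_{(0)}^2=0$ and $Q_{(0)}\widetilde{T}=0$. The cohomology of
$\aff\otimes\Lambda$ is $\vir$, with the class of $\widetilde{T}$ as its generator
\cite{FF}.

\begin{definition}\label{def:qH}
The minus reduction of a $\aff$-module $\Mod{N}$ is
$\qH^p(\Mod{N})=\HH^p\bigl(\gamma^1(\Mod{N})\otimes\Lambda,Q_{(0)}\bigr)$, with
$\vir$ acting through $\widetilde{T}(z)$.
\end{definition}

The unit of spectral flow assembles the operators $e_n$ on $\Mod{N}$ into the field
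$\sum_ne_nz^{-n}$, in keeping with $e$ having conformal weight $0$ for
$\widetilde{T}$. In terms of these operators, the differential is
\begin{equation}\label{eq:minus}
  \sum_{n\in\ZZ}(e_n+\delta_{n,0})\varphi^*_{-n},
\end{equation}
which is the one used in the calculations of \cite[\S\S3.2, 4.2, 4.3]{FFR}.
Omitting this unit of flow would only replace $\delta_{\ell,0}$ by
$\delta_{\ell,1}$ in Theorem~\ref{thm:main}.

\subsection{Inverse quantum hamiltonian reduction}

Equip $\CC c\oplus\CC d$ with the symmetric form
$\langle c,c\rangle=\langle d,d\rangle=0$, $\langle c,d\rangle=2$, and put
$a=-\frac{\kk}{4}c+\frac12d$ and $b=\frac{\kk}{4}c+\frac12d$. The half-lattice
vertex algebra $\Pi$ is generated by the corresponding Heisenberg fields $c(z)$ and
$d(z)$, together with the mutually commuting fields $e^{mc}(z)$, $m\in\ZZ$. It has
modules \cite{BDT}
\begin{equation}\label{eq:Pi}
  \Pil^\ell=\bigoplus_{\mu\in[\lambda]}\CC[c_{-n},d_{-n}:n\ge1]\,\ket{\mu},
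  \qquad[\lambda]\in\CC/\ZZ,\ \ell\in\ZZ,
\end{equation}
where $\ket{\mu}$ is a Heisenberg highest-weight vector of weight
$-a+\ell b+\mu c$. With $S$ denoting the shift $\ket{\mu}\mapsto\ket{\mu+1}$, which
commutes with the non-zero Heisenberg modes,
\begin{equation}\label{eq:vertex}
  e^{mc}(z)=S^mz^{m(\ell-1)}
  \exp\Bigl(m\sum_{n\ge1}\frac{c_{-n}}{n}z^n\Bigr)
  \exp\Bigl(-m\sum_{n\ge1}\frac{c_n}{n}z^{-n}\Bigr).
\end{equation}
We use \eqref{eq:Pi} to identify every $\Pil^\ell$ with $\Pil=\Pil^0$ as a vector
space. Since $b-a=\frac{\kk}{2}c$, the vacuum module belongs to this family:
\begin{equation}\label{eq:vacuum}
  \Pi=\Pi^1_{[-\kk/2]}.
\end{equation}

Let $T$ be the conformal vector of $\vir$. Semikhatov's embedding
$\aff\hookrightarrow\vir\otimes\Pi$ \cite{Sem,Ada} satisfies
\begin{equation}\label{eq:embedding}
  \begin{gathered}
    e\mapsto e^c,\qquad h\mapsto2b,\qquad
    f\mapsto\bigl((\kk+2)T_{-2}-(\kk+1)a_{-2}-a_{-1}^2\bigr)e^{-c},\\
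    T^{\sltwo}\mapsto T+\tfrac12\no{cd}-\pd a.
  \end{gathered}
\end{equation}

\begin{definition}\label{def:iH}
The inverse reduction $\iH^\ell(\Mod{M})$ of a $\vir$-module $\Mod{M}$ is the
restriction of $\Mod{M}\otimes\Pil^\ell$ along \eqref{eq:embedding}.
\end{definition}

One may equally label these functors by $[2\lambda]\in\CC/2\ZZ$, the coset of
$h_0$-eigenvalues when $\ell=0$. Because $\frac12h\mapsto b$, spectral flow
translates Heisenberg weights by $b$, so that $\gamma^1\circ\iH^\ell=\iH^{\ell+1}$
\cite{Ada}. The complex to be studied is thus
$\Mod{M}\otimes\Pil^{\ell+1}\otimes\Lambda$. The image of $Q$ lies in
$\Pi\otimes\Lambda$, so the differential does not touch $\Mod{M}$ and, as vector
spaces,
\begin{equation}\label{eq:factor}
  \bigl(\qH^p\circ\iH^\ell\bigr)(\Mod{M})=\Mod{M}\otimes\HH^p(\Cl,\D_\ell),
\end{equation}
where
\begin{equation}\label{eq:Dl}
  \Cl=\Pil\otimes\Lambda\quad\text{and}\quad
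  \D_\ell=\sum_{n\in\ZZ}(e_{n+\ell}+\delta_{n,0})\varphi^*_{-n}.
\end{equation}
From now on, the $e_n$ are the modes of $e^c(z)=\sum_ne_nz^{-n-1}$ on $\Pil$.

We grade $\Pil$ and $\Cl$ by \emph{depth}: the $\ket{\mu}$ and $\ket{0}_\Lambda$
have depth $0$, while $c_{-n}$, $d_{-n}$, $\varphi_{-n}$ and $\varphi^*_{-n}$ raise
the depth by $n$. We also say that the $\mu$-th summand of \eqref{eq:Pi} has
\emph{charge} $\mu$.

\section{Reduction without spectral flow}\label{sec:zero}

\subsection{Polynomial coordinates}

Put $\alpha=\frac12(c+d)$, so that
$\langle\alpha,\alpha\rangle=\langle\alpha,c\rangle=1$. Following \cite{FMS},
consider on $\Pil$ the field
\begin{equation}
  g(z)=-\no{\alpha(z)e^{-c}(z)}=\sum_{n\in\ZZ}g_nz^{-n}.
\end{equation}
Wick's theorem gives
\begin{equation}
  \begin{aligned}
    e^c(z)g(w)&\sim\frac{e^c(z)e^{-c}(w)}{z-w}\sim\frac{1}{z-w},\\
    g(z)g(w)&\sim\no{\Bigl(
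      \frac{\langle\alpha,\alpha\rangle-\langle\alpha,c\rangle^2}{(z-w)^2}
      +\frac{\alpha(z)-\alpha(w)}{z-w}\Bigr)e^{-c}(z)e^{-c}(w)}\sim0,
  \end{aligned}
\end{equation}
and hence
\begin{equation}\label{eq:weyl}
  [e_m,g_n]=\delta_{m+n,0},\qquad[e_m,e_n]=[g_m,g_n]=0.
\end{equation}
By \eqref{eq:vertex} with $\ell=0$, both $e_n$ and $g_n$ lower the depth by $n$,
they change the charge by $1$ and $-1$, respectively, and
\begin{equation}\label{eq:top}
  e_0\ket{\mu}=\ket{\mu+1},\qquad e_n\ket{\mu}=g_n\ket{\mu}=0\quad(n\ge1).
\end{equation}
Fix a representative $\lambda$ of $[\lambda]$.

\begin{lemma}\label{lem:coords}
The linear map $\CC[x_0^{\pm1}][x_n,y_n:n\ge1]\to\Pil$ defined by
\begin{equation}
  x_0^j\,P(x_1,y_1,x_2,y_2,\dots)\longmapsto
  P(e_{-1},g_{-1},e_{-2},g_{-2},\dots)\ket{\lambda+j}
\end{equation}
is bijective. It identifies $e_{-n}$ with multiplication by $x_n$, for $n\ge0$, and
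$e_n$ with $\pd/\pd y_n$, for $n\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:weyl} and \eqref{eq:top}, the map is well defined and intertwines the
stated operators. It also intertwines $-\pd/\pd x_n$ with $g_n$, for $n\ge1$. Its
kernel is therefore stable under $\pd/\pd x_n$ and $\pd/\pd y_n$, for all $n\ge1$.
If the kernel were non-zero, then repeated differentiation would produce in it a
non-zero element of $\CC[x_0^{\pm1}]$. This is impossible, as the
$\ket{\lambda+j}$ are linearly independent.

For surjectivity, we count. By \eqref{eq:Pi}, the dimension of the subspace of
depth $N$ and charge $\mu$ is the number of pairs of partitions of total size $N$.
The same pairs label the monomials in the $x_n$ and $y_n$, $n\ge1$, of depth $N$,
and each such monomial is brought to charge $\mu$ by exactly one power of $x_0$. An
injection between spaces of the same finite dimension is onto.
\end{proof}

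\subsection{The cohomology}

The ghost system is already in polynomial form. It is the exterior algebra on
$\xi_n=\varphi_{-n}$, $n\ge0$, and $\eta_n=\varphi^*_{-n}$, $n\ge1$, with
$\varphi^*_n$ acting as $\pd/\pd\xi_n$ for $n\ge0$. Lemma~\ref{lem:coords} thus
identifies $\Cl$ with the supercommutative algebra
\begin{equation}
  \CC[x_0^{\pm1},\xi_0]\otimes\CC[x_n,y_n,\xi_n,\eta_n:n\ge1],
\end{equation}
in which the depth of each variable is its index. Substituting into \eqref{eq:Dl}
gives the formula announced in \eqref{eq:D0}:
\[
  \D_0=(1+x_0)\der{\xi_0}+\sum_{n\ge1}\Bigl(x_n\der{\xi_n}+\eta_n\der{y_n}\Bigr).
\]
This is an odd derivation that preserves the depth.

\begin{proposition}\label{prop:poincare}
Every $\D_0$-closed element of $\Cl$ of positive depth is exact. Moreover,
$\HH^p(\Cl,\D_0)\cong\delta_{p,0}\,\CC$, spanned by the class of
$\ket{\lambda}\otimes\ket{0}_\Lambda$.
\end{proposition}

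\begin{proof}
As in the Poincar\'e lemma, consider the odd derivation
\begin{equation}
  K=\sum_{n\ge1}n\Bigl(\xi_n\der{x_n}+y_n\der{\eta_n}\Bigr).
\end{equation}
The even derivation $\D_0K+K\D_0$ multiplies each variable by its index, so it acts
as $N$ in depth $N$. A closed element $w$ of depth $N>0$ therefore equals
$\D_0(Kw/N)$. What remains is the subcomplex of depth $0$,
\begin{equation}
  \CC[x_0^{\pm1}]\,\xi_0\longrightarrow\CC[x_0^{\pm1}],\qquad
  P\xi_0\longmapsto(1+x_0)P,
\end{equation}
in ghost degrees $-1$ and $0$. This map is injective and its cokernel is
one-dimensional, spanned by the class of
$1=\ket{\lambda}\otimes\ket{0}_\Lambda$.
\end{proof}

\subsection{The Virasoro action}

\begin{theorem}\label{thm:zero}
For every $\vir$-module $\Mod{M}$, we have $(\qH^p\circ\iH^0)(\Mod{M})=0$ for
$p\ne0$, and
\begin{equation}\label{eq:iso}
  \Mod{M}\longrightarrow\bigl(\qH^0\circ\iH^0\bigr)(\Mod{M}),\qquad
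  m\longmapsto\bigl[m\otimes\ket{\lambda}\otimes\ket{0}_\Lambda\bigr],
\end{equation}
is a natural isomorphism of $\vir$-modules.
\end{theorem}

\begin{proof}
The vanishing and the bijectivity of \eqref{eq:iso} follow from \eqref{eq:factor}
and Proposition~\ref{prop:poincare}. The map is clearly natural and commutes with
$T(z)$. It remains to show that $\widetilde{T}(z)$ and $T(z)$ agree on cohomology.

By \eqref{eq:embedding}, the image of $\widetilde{T}$ is $T+L$, where
\begin{equation}
  L=\tfrac12\no{cd}+\tfrac{\kk}{2}\pd c+\no{\pd\varphi\,\varphi^*}
  \in\Pi\otimes\Lambda.
\end{equation}
The vector $L$ has depth $2$, and it is $Q_{(0)}$-closed because $\widetilde{T}$
and $T$ are. By \eqref{eq:vacuum}, the complex $(\Pi\otimes\Lambda,Q_{(0)})$ is
$(C_{[-\kk/2]},\D_0)$. Proposition~\ref{prop:poincare} therefore gives $L=Q_{(0)}G$
for some $G\in\Pi\otimes\Lambda$. By \eqref{eq:residue}, we have
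$L(z)=[Q_{(0)},G(z)]$ on $\Mod{M}\otimes\Pil^1\otimes\Lambda$, so every mode of $L$
acts as zero on its cohomology.
\end{proof}

\section{Reduction with spectral flow}\label{sec:flow}

\begin{theorem}\label{thm:flow}
If $\ell\ne0$, then $(\qH^p\circ\iH^\ell)(\Mod{M})=0$ for every $\vir$-module
$\Mod{M}$ and every $p\in\ZZ$.
\end{theorem}

\begin{proof}
Since $\ell\ne0$, \eqref{eq:Dl} gives $[\D_\ell,\varphi_{-\ell}]=e_0$. The operator
$e_0$ commutes with $\D_\ell$, and it is invertible because Lemma~\ref{lem:coords}
identifies it with $x_0$. Every closed $w\in\Cl$ thus equals
$\D_\ell(\varphi_{-\ell}e_0^{-1}w)$. Now apply \eqref{eq:factor}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications at admissible levels}\label{sec:app}

Let $\kk=-2+u/v$, with $u,v\ge2$ coprime, and let $1\le r\le u-1$ and
$1\le s\le v-1$. Denote the simple modules of the Virasoro minimal model by
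$L_{r,s}\cong L_{u-r,v-s}$. We quote two facts about weight modules for the simple
quotient of $\aff$, labelled as in \cite[\S5]{FFR}.

First, each simple fully relaxed module $\Mod{E}_{[\omega];r,s}$, as well as the
reducible one $\Mod{R}^-_{r,s}$, is isomorphic to $\iH^0(L_{r,s})$ for some
$[\lambda]$ \cite{Ada,AKR}. Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{eq:standard}
  \qH^p\bigl(\gamma^\ell(\Mod{E}_{[\omega];r,s})\bigr)\cong
  \qH^p\bigl(\gamma^\ell(\Mod{R}^-_{r,s})\bigr)\cong
  \delta_{p,0}\,\delta_{\ell,0}\,L_{r,s}.
\end{equation}
Second, the non-semisimple projectives $\Mod{P}_{r,s}$ fit into exact sequences
\cite{Ada,ACK}
\begin{equation}\label{eq:ses}
  \begin{gathered}
    0\longrightarrow\gamma^1(\Mod{R}^-_{u-r,v-1-s})\longrightarrow\Mod{P}_{r,s}
    \longrightarrow\Mod{R}^-_{u-r,v-s}\longrightarrow0\qquad(s\le v-2),\\
    0\longrightarrow\gamma^2(\Mod{R}^-_{r,v-1})\longrightarrow\Mod{P}_{r,v-1}
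    \longrightarrow\Mod{R}^-_{u-r,1}\longrightarrow0.
  \end{gathered}
\end{equation}
For $s\le v-2$, their reductions were obtained in \cite[\S5.3]{FFR} from a
construction using screening operators. The exact sequences alone suffice, and they
also cover $s=v-1$.

\begin{corollary}
For all $\ell,p\in\ZZ$,
\begin{equation}
  \qH^p\bigl(\gamma^\ell(\Mod{P}_{r,s})\bigr)\cong
  \begin{cases}
    \delta_{p,0}\,L_{r,s}&\text{if $\ell=0$,}\\
    \delta_{p,0}\,L_{r,s+1}&\text{if $\ell=-1$ and $s\le v-2$,}\\
    \delta_{p,0}\,L_{r,v-1}&\text{if $\ell=-2$ and $s=v-1$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
\end{corollary}

\begin{proof}
Spectral flow and tensoring with $\Lambda$ are exact, so \eqref{eq:ses} yields a
long exact sequence of reductions whose maps commute with $\widetilde{T}(z)$. By
\eqref{eq:standard}, at most one of the flowed submodule and the flowed quotient
has non-zero reduction. The reduction of $\gamma^\ell(\Mod{P}_{r,s})$ is then
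isomorphic to that one, and it vanishes if both do.
\end{proof}

\end{document}
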